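\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Late-time law for every multipole of the spacetime waves emitted in a partial collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the late-time behaviour of the spacetime waves that back-reaction effects produce when a compact object partially collapses. Earlier solutions froze the background and the source, and were not tied to initial data. We keep the time-dependent metric and the full source, allow any Lipschitz mass-loss history, spherical or not, and require the field to vanish before the collapse. For an observer at a fixed radius outside a reflecting remnant, we prove that every multipole has a complete expansion in powers of $t$ and $\ln t$, and we obtain the leading terms in closed form. The monopole grows linearly and carries a $1/t$ tail, and neither coefficient depends on the history. For a generic aspherical history, the multipoles $l\geq1$ decay exactly as $t^{-l}$ for even $l$ and as $t^{-l-1}$ for odd $l$. We also find the exact rates for the frozen radial equation studied before. There the dipole tends to a static profile, while $l=2,5,10$ decay as $t^{-1},t^{-5},t^{-9}$.
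\end{abstract}

\maketitle

\section{Introduction}

In General Relativity, the radiation of compact objects is usually described by gravitational waves. A different kind of wave arises from the boundary term of the Einstein-Hilbert action. This term is normally cancelled \cite{York,GH}, but Ridao and Bellini proposed to keep it as a physical flux \cite{RB}. The outcome is a sourced equation for a scalar $\chi$, whose solutions are called spacetime waves (SW).

Mendoza Hern\'andez, Musmarra and Bellini applied this scheme to a partial collapse with a smooth mass law \cite{HMB}. Avila-Vargas, Moreno and Hern\'andez-Jim\'enez treated a non-smooth law that ends at a finite time \cite{AMH}. They plotted a separated solution for $l=1,2,5,10$, and observed damped oscillations and a decay that is more evident for larger $l$. Both works use the d'Alembertian of the initial metric and remove the radial dependence of the source. They also insert a spherical source into modes with $l\geq1$, and do not select the solution by initial data. Hence they leave open which wave the collapse emits, and how fast it decays.

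Much more is known about free waves. For localized data, the multipole $l$ decays as $t^{-2l-3}$ \cite{Price,Leaver,Ching,Hintz,AAG}, with corrections on dynamical backgrounds \cite{LO}. Extended data give slower tails. Gajic and Kehrberger relate a range of rates faster than $t^{-l-1}$ to charges at null infinity \cite{GK}, and Rostworowski points out that non-compact data can mimic nonlinear tails \cite{Rost}. Closest to our analysis, Aretakis has classified the late-time effect of data with any real power of growth or decay at spatial infinity \cite{Aretakis}. Linearly growing scalar fields around a black hole go back to Jacobson \cite{Jacobson}.

Here we solve the emission problem without the simplifications of Refs.~\cite{HMB,AMH}, for all multipoles and without spherical symmetry. The main result is Theorem~\ref{main}. The idea that spatial fall-off controls the tail belongs to the works just cited. However, the collapse produces exactly the integer powers of $r$ at which the leading flat-space amplitude of the tail vanishes for odd $l$. The mass of the remnant then enters at leading order. To our knowledge, its closed-form contribution for every odd $l$, given in Theorem~\ref{tail}, is also new.

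Section~\ref{formalism} recalls the SW equation. Section~\ref{collapse} contains the model, its solution and some examples. Section~\ref{final} discusses the results and their limits.

\section{The wave equation from back-reaction effects}\label{formalism}

We set $G=c=1$. Varying the Einstein-Hilbert action leaves the divergence $g^{\mu\nu}\delta R_{\mu\nu}=\nabla_\nu\delta W^\nu$. In Refs.~\cite{RB,HMB,AMH} this flux is tied to the cosmological constant, by equating it to $\Lambda g^{\mu\nu}\delta g_{\mu\nu}$, and $\delta W^\nu$ is written as a gradient. Taking the variation along the proper time $S$ of co-moving observers with velocity $U^\nu$ gives
\begin{equation}\label{SW}
\Box\chi=\Lambda g^{\mu\nu}\frac{\delta g_{\mu\nu}}{\delta S}=\Lambda\,U^\nu\partial_\nu\ln|g|\,.
\end{equation}
We take eq.~\eqref{SW}, with a constant $\Lambda\neq0$, as the definition of the model. As in those works, the source is evaluated in co-moving coordinates.

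\section{Partial collapse with an arbitrary history}\label{collapse}

In Refs.~\cite{HMB,AMH} the scale factor $\rho$ is proportional to the mass function. After a constant rescaling of the radius and the mass, their metric is
\begin{equation}\label{metric}
ds^2=\beta\,dt^2-\rho^2\left[\frac{dr^2}{\beta}+r^2d\Omega^2\right],\qquad \beta=1-\frac{2M\rho}{r}\,,
\end{equation}
where $M$ is the final mass. We allow any positive $\rho(t,\Omega)$ that is Lipschitz in $t$, together with all its angular derivatives, and satisfies
\[
\rho=q\geq1\quad(t\leq0),\qquad \rho=1\quad(t\geq t_c).
\]
Thus $q$ is the ratio of the initial to the final mass parameter. The law of Ref.~\cite{AMH} is $\rho=2e^{-bt}$, with $q=2$ and $t_c=(\ln2)/b$.

Since $\sqrt{-g}=\rho^3r^2\sin\theta$ and $U=\beta^{-1/2}\partial_t$, eq.~\eqref{SW} becomes
\begin{equation}\label{full}
\partial_t\!\left(\frac{\rho^3}{\beta}\partial_t\chi\right)-\frac{\rho}{r^2}\partial_r(r^2\beta\,\partial_r\chi)-\frac1{r^2}D\!\cdot\!(\rho D\chi)=\frac{2\Lambda}{\sqrt\beta}\,\partial_t\rho^3 ,
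\end{equation}
where $D$ is the derivative on the unit sphere. For $t\geq t_c$ the source vanishes and the metric is Schwarzschild. The remnant has radius $r_0=\alpha M$, with any $\alpha>2$, and a reflecting surface:
\begin{equation}\label{bc}
\partial_r\chi=\gamma\chi\quad\text{at }r=r_0,\qquad 0\leq\gamma\leq\infty .
\end{equation}
The endpoints $\gamma=0$ and $\gamma=\infty$ are the Neumann and Dirichlet conditions.

We call $\chi$ an \emph{emitted wave} if it has locally finite energy and:
\begin{enumerate}
\item it vanishes for $t\leq0$;
\item for $t\leq t_c$ it solves eq.~\eqref{full} outside some radius $r_1>2M\sup\rho$;
\item for $t\geq t_c$ it solves eqs.~\eqref{full} and \eqref{bc} in $r>r_0$.
\end{enumerate}
Nothing is assumed about the region $r<r_1$ during the collapse, so the results hold however the object interacts with the field at that stage. Such waves exist: one can solve eq.~\eqref{full} with a wall at $r_1$, extend the data at $t_c$ inwards, and evolve them.

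Below, the $Y_{lm}$ are real orthonormal harmonics, a subscript $lm$ denotes a component, and a bar denotes the spherical mean. Constants in estimates may depend on $l$, the remnant and the data. Late-time estimates are uniform on bounded intervals of $r$.

\subsection{The field at the end of the collapse}

Insert the formal series $\chi=\sum\chi_kr^{-k}$ and $\rho^3\beta^{-1}\partial_t\chi=\sum\Pi_kr^{-k}$ into eq.~\eqref{full}. With terms of negative index set to zero, we get
\begin{align}
\partial_t\Pi_k&=2\Lambda\binom{2k}{k}\Big(\frac{M\rho}{2}\Big)^k\partial_t\rho^3+D\!\cdot\!(\rho D\chi_{k-2})+(k-2)(k-3)\rho\chi_{k-2}-2M\rho^2(k-3)^2\chi_{k-3}\,,\nonumber\\
\rho^3\partial_t\chi_k&=\Pi_k-2M\rho\,\Pi_{k-1}\,.\label{rec}
\end{align}
These equations are solved successively, with zero values at $t=0$. The source term is a total time derivative, so
\[
\Pi_0=2\Lambda(\rho^3-q^3),\quad \Pi_1=\tfrac32\Lambda M(\rho^4-q^4),\quad \Pi_2=\tfrac95\Lambda M^2(\rho^5-q^5)+\int_0^tD\!\cdot\!(\rho D\chi_0)\,dt'.
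\]
Put $f_k=\chi_k(t_c)$ and $p_k=\partial_t\chi_k(t_c)$. The last term of $\Pi_2$ has zero mean, and therefore
\begin{align}
&p_0=2\Lambda(1-q^3),\qquad p_1=\Lambda M\left(4q^3-\tfrac32q^4-\tfrac52\right),\qquad \bar p_2=\Lambda M^2\left(3q^4-\tfrac95q^5-\tfrac65\right),\label{pk}\\
&f_0=2\Lambda\int_0^{t_c}\Big(1-\frac{q^3}{\rho^3}\Big)dt,\qquad f_1=\Lambda M\int_0^{t_c}\Big(\frac{4q^3}{\rho^2}-\frac{3q^4}{2\rho^3}-\frac{5\rho}2\Big)dt .\label{fk}
\end{align}
Note that $p_0$ and $p_1$ are isotropic even when the collapse is not.

The series is asymptotic to every emitted wave. Indeed, its truncation to $k<N$ solves eq.~\eqref{full} up to $O(r^{-N})$. The difference $\xi$ between $\chi$ and this truncation has zero initial data. For large $s$, consider the energy
\[
\int\left[\rho^3\beta^{-1}(\partial_t\xi)^2+\rho\beta(\partial_r\xi)^2+\rho r^{-2}|D\xi|^2\right]r^2dr\,d\Omega
\]
on the shell $|r-s|\leq1+(t_c-t)\sup\rho^{-1}$. The edges move at least as fast as light, so no energy enters. The logarithmic time derivatives of the coefficients are bounded uniformly in $s$. Gronwall's inequality then bounds the energy by $O(s^{2-2N})$, and a time integration bounds $\xi$ itself. Hence, for every $N$, the data $f=\chi(t_c)$ and $p=\partial_t\chi(t_c)$ satisfy
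\begin{equation}\label{adm}
\Big\|f-\sum_{k<N}f_kr^{-k}\Big\|_{H^1(s,s+1)}+\Big\|p-\sum_{k<N}p_kr^{-k}\Big\|_{L^2(s,s+1)}=O(s^{-N})
\end{equation}
in each multipole. We call these differences the \emph{remainders}. Since $N$ is free, they decay as fast as any step below requires.

\subsection{Solution of the wave equation after the collapse}

Let $\tau=t-t_c$, $z=r-M$ and $\Delta=r(r-2M)=z^2-M^2$. Each component $R=\chi_{lm}$ obeys
\begin{equation}\label{radial}
\partial_\tau^2R+\mathcal HR=0,\qquad \mathcal H=\frac{\Delta}{r^4}\left[-\partial_r\Delta\partial_r+l(l+1)\right],
\end{equation}
together with eq.~\eqref{bc}. We solve this problem for arbitrary radial data $(f,p)$ of locally finite energy that satisfy eq.~\eqref{adm}.

The static solution $h_l$ obeying eq.~\eqref{bc} is a combination of the Legendre functions $P_l(z/M)$ and $Q_l(z/M)$. Because $(\Delta h_l')'=l(l+1)h_l$ and $\gamma\geq0$, it can be taken positive and non-decreasing for $r>r_0$. It is therefore not a multiple of $Q_l$, and we normalize it by $h_l/r^l\to1$. In particular,
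\begin{equation}\label{h0}
h_0=1+\frac{\sigma}{2M}\ln\Big(1-\frac{2M}r\Big),\qquad \frac1\sigma=\frac1{\gamma\Delta(r_0)}-\frac{1}{2M}\ln\Big(1-\frac2\alpha\Big),
\end{equation}
with $\sigma=0$ for $\gamma=0$. When $l=0$ we first subtract the exact solution $(p_0\tau+f_0)h_0$. This sets $f_0=p_0=0$ and changes
\begin{equation}\label{shift}
p_1\to p_1+\sigma p_0,\qquad p_2\to p_2+\sigma Mp_0 .
\end{equation}

The operator $\mathcal H$ is non-negative on $L^2(r^4\Delta^{-1}dr)$ and has no zero eigenvalue. Let $x\geq0$ be the tortoise coordinate measured from the surface. On $rR$ the operator acts as $-\partial_x^2+V$, with $V=\Delta r^{-4}[l(l+1)+2M/r]$. For an integrable potential on a half-line, the positive spectrum is absolutely continuous, and its measure is $(2/\pi)d\omega$ when the eigenfunctions have unit asymptotic amplitude \cite{Titchmarsh}. Let $\Phi(r,\omega)$ be the real solution of $\mathcal H\Phi=\omega^2\Phi$ and eq.~\eqref{bc} for which $r\Phi$ has that amplitude. For compactly supported data,
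\begin{equation}\label{spectral}
R=\frac2\pi\int_0^\infty\Phi\left[\tilde f\cos\omega\tau+\tilde p\,\frac{\sin\omega\tau}{\omega}\right]d\omega,\qquad \tilde p=\int_{r_0}^\infty\Phi\,p\,\frac{r^4}{\Delta}\,dr .
\end{equation}

Our data do not decay. We define divergent radial integrals by inserting $\zeta(\epsilon z)$ and letting $\epsilon\to0$, where $\zeta$ is a Schwartz function with $\zeta(0)=1$. If $\zeta$ has compact support and equals one near zero, the finite speed of propagation shows that $R(\tau,r)$ is unchanged for small $\epsilon$. We check below that the limit passes under the $\omega$ integral. Fix a small $\omega_1>0$, and split that integral smoothly into $\omega\geq\omega_1$ and $\omega\leq2\omega_1$.

We begin with $\omega\geq\omega_1$. Let $\psi$ solve $-\psi''+V\psi=\omega^2\psi$ with the boundary condition and $\psi(0)=1$. In the Dirichlet case take $\psi'(0)=\omega$ and replace the cosine below by a sine. The Volterra equation with kernel $\omega^{-1}\sin\omega(x-x')$ gives
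\[
\psi=\cos\omega x+O\big(e^{|{\rm Im}\,\omega|x}/|\omega|\big),
\]
and the corresponding estimate for $\psi'/\omega$.

For large $x_1$, the potential is holomorphic and $O(|x|^{-2})$ in $|\arg(x-x_1)|\leq\pi/4$. The Volterra equations for the Jost solutions $e^{\pm i\omega x}m_\pm$ can thus be integrated along $x_1+e^{\pm i\pi/4}\mathbb R_+$. It follows that $m_\pm$ are holomorphic for $|\arg\omega|<\pi/4$, with $m_\pm=1+O(1/\omega)$ and $m_\pm'=O(1)$ at $x_1$. Their Wronskians $\mathcal J_\pm$ with $\psi$ satisfy $\mathcal J_+\mathcal J_->0$ for real $\omega$, and $\mathcal J_+\mathcal J_-=\omega^2[1+O(1/\omega)]$ for bounded ${\rm Im}\,\omega$. Therefore $r\Phi=\omega\psi(\mathcal J_+\mathcal J_-)^{-1/2}$ is holomorphic in a thin strip around $[\omega_1,\infty)$. Cauchy's estimate on discs of radius proportional to $(1+x)^{-1}$ yields
\begin{equation}\label{high}
\big|\partial_\omega^n(\omega^{-1}\partial_x)^j(r\Phi-\cos\omega x)\big|\lesssim(1+x)^n/\omega\,,\qquad j=0,1 .
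\end{equation}

Write the data as a finite sum of powers, cut off near the surface, plus a rapidly decaying part. For the latter, eq.~\eqref{high} and Plancherel's theorem give $\partial_\omega^n\tilde p\in L^2(\omega_1,\infty)$. The same holds for $\omega\tilde f$, because
\[
\omega^2\tilde f=\int_0^\infty\left[\partial_x(r\Phi)\,\partial_x(rf)+Vr^2\Phi f\right]dx+rf\,\partial_x(r\Phi)\big|_{x=0}\,,
\]
and the last term is either zero or a fixed multiple of $\Phi(r_0,\omega)$. For the powers we use $\tilde p=\omega^{-2j}\widetilde{\mathcal H^jp}$ with $\mathcal H^jp=O(r^{-2j})$, and likewise for $f$. This reduces them to the previous case. It also shows that the regularized $\tilde p$ and $\omega\tilde f$ converge in $L^2(\omega_1,\infty)$.

By the Cauchy-Schwarz inequality, all derivatives of $\Phi\tilde f$ and $\Phi\tilde p/\omega$ are integrable on $(\omega_1,\infty)$. These frequencies thus contribute less than any power of $1/\tau$.

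We record one more consequence of the Volterra equation. Since $|\omega^{-1}\sin\omega x|\leq xe^{|{\rm Im}\,\omega|x}$ and $V=O(x^{-2})$, a solution with $\omega$-independent initial values is bounded by $C(1+x)^Ce^{|{\rm Im}\,\omega|x}$. Hence each of its $\omega$ derivatives grows at most polynomially in $x$, uniformly for real $\omega$ near zero.

\subsection{Treatment of the low frequencies}

We compare with Coulomb waves, an idea due to Leaver \cite{Leaver}; see also Refs.~\cite{Andersson,MST}. Rigorous low-frequency estimates by Volterra equations were used for Price's law in Ref.~\cite{DSS}. The function $\Psi=\sqrt\Delta\,\Phi$ satisfies
\begin{align}
&\partial_z^2\Psi+\Big[\omega^2+\frac{4M\omega^2}z-\frac{l(l+1)}{z^2}\Big]\Psi=\mathcal U\Psi ,\label{coul}\\
&\mathcal U=\frac{l(l+1)M^2}{z^2\Delta}-\frac{M^2}{\Delta^2}-\omega^2\Big[\frac{(z+M)^2}{(z-M)^2}-1-\frac{4M}z\Big]=O\big(|z|^{-4}+|\omega|^2|z|^{-2}\big).\nonumber
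\end{align}
The left-hand side is solved by the Coulomb functions $F=F_l(\eta,y)$ and $G=G_l(\eta,y)$, where $y=\omega z$ and $\eta=-2M\omega$.

We let $\omega$ range over the sector $|\arg\omega|<\pi/4$, $0<|\omega|<3\omega_1$, and put $L=\ln(1/|M\omega|)$. The variable $z$ runs from $z_0=r_0-M$ along the circle $|z|=z_0$ until $y$ is positive, and then along that ray to infinity. All functions of $\omega$ obtained in this way are holomorphic. By Cauchy's estimate, \emph{their error bounds on the real axis persist under any power of $\omega\partial_\omega$}.

Define
\[
u=\frac{F}{C_l\,\omega^{l+1}},\qquad v=C_l\,\omega^lG,\qquad C_l=\frac{2^le^{-\pi\eta/2}[\Gamma(l+1+i\eta)\Gamma(l+1-i\eta)]^{1/2}}{(2l+1)!}=\frac{1+\pi M\omega+O(\omega^2)}{(2l+1)!!}\,,
\]
so that $u'v-uv'=1$, with primes now denoting $\partial_z$. The standard series and asymptotic forms \cite{AS} give $|F|+|G|\lesssim y^{1/4}$ for $y\geq1$ and $|\eta|\leq1/4$. For $|y|\leq2$ they give the differentiable estimates
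\begin{equation}\label{uv}
u=z^{l+1}\left[1+O(|y|^2)\right],\qquad v=\frac{z^{-l}}{2l+1}\left[1+O(|y|^2+|\omega y|L)\right].
\end{equation}
On the whole path, therefore, $|u|\lesssim\hat u=|z|^{l+1}(1+|y|)^{-l-3/4}$ and $|v|\lesssim\hat v=|z|^{-l}(1+|y|)^{l+1/4}$.

Let $\varphi$ solve eq.~\eqref{coul} with the same initial values at $z_0$ as $\varphi_0=\sqrt\Delta\,h_l$. Variation of constants gives
\[
\varphi=Au+Bv,\qquad A'=v\,\mathcal U\varphi,\qquad B'=-u\,\mathcal U\varphi .
\]
The ratio $\hat u/\hat v$ does not decrease along the path, and $\int\hat u\hat v|\mathcal U||dz|$ is bounded uniformly in $\omega$. Gronwall's inequality gives $|\varphi|\lesssim\hat u$. The Volterra kernel of the static equation is $O(|z|^{l+1}|z'|^{-l})$, so
\begin{equation}\label{phi}
\varphi=\varphi_0+O\big(|y|^2|z|^{l+1}\big)\qquad(|y|\leq2).
\end{equation}

At $\omega=0$ we have $A\to1$ and $A'=O(|z|^{-3})$, so $A=1+O(|z|^{-2})$. By eqs.~\eqref{uv} and \eqref{phi}, a non-zero $\omega$ changes $A(z_0)$ by $O(|\omega|^2L)$, and changes $A'$ by $O(|\omega|^2/|z|+|\omega|^2L/|z|^2)$. Hence
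\[
A=1+O(|z|^{-2}+|\omega|^2L),\qquad B'=O(|z|^{2l-2})\qquad(|y|\leq2).
\]
Put $\hat B=C_l^2\omega^{2l+1}B$, so that $C_l\omega^{l+1}\varphi=AF+\hat BG$. On $y\geq1$, both $A$ and $\hat B$ vary by at most $C|\omega|^2\int_1^\infty y^{-3/2}dy$. Their limits thus obey $A_\infty=1+O(|\omega|^2L)$, with $\hat B_\infty=O(|\omega|^2)$ for $l\geq1$ and $\hat B_\infty=O(|\omega|)$ for $l=0$.

The solution of unit amplitude is $\Psi=\mathcal N\varphi$, with $\mathcal N=C_l\omega^{l+1}(A_\infty^2+\hat B_\infty^2)^{-1/2}$. At a fixed radius this gives
\begin{equation}\label{near}
\Phi=\frac{\omega^{l+1}}{(2l+1)!!}\left[(1+\pi M\omega)\,h_l(r)+O(|\omega|^2L)\right].
\end{equation}
Set $\delta=\hat B_\infty$ for $l=0$ and $\delta=0$ otherwise. Integrating the bound on $B'$ from $z_0$ if $l\geq1$, and from infinity if $l=0$, we also get
\begin{equation}\label{global}
|\Psi-F-\delta\,G|\lesssim\begin{cases}|y|^{l+1}\left(|z|^{-2}+|\omega|^2L\right),&|y|\leq2,\\ |\omega|^2L\,y^{1/4},&y\geq1 .\end{cases}
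\end{equation}

We can now transform the powers of $r$. We have
\[
\widetilde{r^{-k}}=\int\Psi w_k\,dz,\qquad w_k=r^{4-k}\Delta^{-3/2}=z^{1-k}\left[1+\frac{(4-k)M}z+O(|z|^{-2})\right].
\]
In terms of $J^l_n(\eta)=\int_0^\infty F_l\,y^ndy$, we claim that
\begin{align}
\widetilde{r^{-k}}&=\omega^{k-2}\left[J^l_{1-k}+(4-k)M\omega J^l_{-k}\right]+O(|\omega|^kL)\qquad(k=0,1;\ \ l+k\geq1),\nonumber\\
\widetilde{r^{-2}}&=J^l_{-1}+O(|\omega|L),\qquad \widetilde{r^{-k}}=O(|\omega|L)\quad(k\geq3).\label{mom}
\end{align}
To prove this, split the integral with a smooth partition of unity in $y$.

On $y\geq1$, eq.~\eqref{coul} reads $\Psi=\mathcal K\Psi$, where
\[
\mathcal K=-\partial_y^2+\frac{2\eta}y+\frac{l(l+1)}{y^2}+\omega^{-2}\mathcal U .
\]
If $\partial_y^nw=O(y^{1-n})$ and $w$ is supported in $y\geq1$, the regularized integral $\int\Psi w\,dy$ equals $\int\Psi\,\mathcal K^3w\,dy$. This converges absolutely, since $\mathcal K^3w=O(y^{-2})$. The same identity holds for $F$ and $G$ without the term $\omega^{-2}\mathcal U=O(|\omega|^2y^{-2})$. By eq.~\eqref{global}, replacing $\Psi$ by $F+\delta G$ and $w_k$ by its first two terms costs $O(|\omega|^kL)$.

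On $|y|\leq2$ and for $k=0,1$, the same replacement costs
\[
\int|y|^{l+1}\left(|z|^{-2}+|\omega|^2L\right)|z|^{1-k}|dz|\lesssim|\omega|^kL .
\]
Extending the integral of $F$ down to $z=0$ costs $O(|\omega|^{l+1})$. For $l=0$ and $k=1$ there remains $\delta\,[\omega^{-1}\int_0^\infty G\,dy+O(L)]$. The integral of $G$ is holomorphic in $\eta$ and vanishes at $\eta=0$, where $G=\cos y$, so this term is $O(|\omega|L)$. For $k\geq2$, each inner term omitted in eq.~\eqref{mom} is bounded by a multiple of $\int|y||z|^{-2}|dz|+|\delta|L\lesssim|\omega|L$, and each omitted outer term is $O(|\omega|)$. This proves eq.~\eqref{mom}.

For real $\omega$, the transform of a remainder is $\mathcal N$ times a function with as many bounded derivatives as we wish. This follows from the polynomial bound at the end of the previous subsection. Such a transform is therefore $O(\omega^{l+1})$.

Finally, for real $\omega$ and $k=0,1$, the same splitting bounds the transform of $\zeta(\epsilon z)r^{-k}$ by $C\omega^{k-2}$, uniformly in $\epsilon$. Its contribution to the integrand of eq.~\eqref{spectral} is at most $C(1+\tau)\omega^{l+k-1}$. Since $l+k\geq1$, dominated convergence establishes eq.~\eqref{spectral} for our data.

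\subsection{The Coulomb integrals}

Multiplying the Coulomb equation by $y$ and integrating gives $J^l_1=2\eta J^l_0+l(l+1)J^l_{-1}$. It remains to show that
\begin{equation}\label{J}
J^l_{-1}=W_l+O(\eta^2),\qquad J^l_0=\frac{\pi}{2W_l}+\eta W_l+O(\eta^2).
\end{equation}
Here $W_l=\int_0^{\pi/2}\sin^l\theta\,d\theta$ equals $(l-1)!!/l!!$ for odd $l$, and $\pi/2$ times that ratio for even $l$. It satisfies $(l+1)W_lW_{l+1}=\pi/2$. We use $(-1)!!=0!!=1$.

For $l=0$, let $E(s)=\int_0^\infty e^{-sy}F_0\,dy/y$. The Coulomb equation gives $-(1+s^2)\,dE/ds=C_0+2\eta E$ with $E(\infty)=0$. Thus $E=C_0(e^{2\eta\,{\rm arccot}\,s}-1)/(2\eta)$. Letting $s\to0$, we find
\[
J^0_{-1}=C_0\,\frac{e^{\pi\eta}-1}{2\eta},\qquad J^0_0=C_0e^{\pi\eta}.
\]
Since $C_0=1-\pi\eta/2+O(\eta^2)$, eq.~\eqref{J} holds for $l=0$.

Now put $\lambda=l+1$ and $\kappa=(\lambda^2+\eta^2)^{1/2}$. The ladder relations \cite{AS}
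\[
\kappa F_{l+1}=\left(\lambda^2/y+\eta-\lambda\partial_y\right)F_l,\qquad \kappa F_l=\left(\lambda^2/y+\eta+\lambda\partial_y\right)F_{l+1}
\]
integrate to $\kappa J_0^{l+1}=\lambda^2J^l_{-1}+\eta J^l_0$ and $\kappa J^l_0=\lambda^2J^{l+1}_{-1}+\eta J^{l+1}_0$. Assume eq.~\eqref{J} for $l$. The first relation gives $J_0^{l+1}=\lambda W_l+\eta W_{l+1}+O(\eta^2)$. In the second, the terms linear in $\eta$ then cancel, leaving $J^{l+1}_{-1}=W_{l+1}+O(\eta^2)$. This completes the induction.

Combining eqs.~\eqref{near}, \eqref{mom} and \eqref{J}, we obtain
\begin{align}
\frac2\pi\Phi\tilde p=\frac{h_l}{(2l+1)!!}\bigg\{&\frac2\pi l(l+1)W_l\,p_0\,\omega^{l-1}+\Big[2Ml(l+1)W_l\,p_0+\frac{p_1}{W_l}\Big]\omega^l\nonumber\\
&+\Big[\frac2\pi W_l(p_2+Mp_1)+\frac{\pi Mp_1}{W_l}\Big]\omega^{l+1}\bigg\}+O\big((|p_0|+\omega)\,\omega^{l+1}L\big),\label{amp}
\end{align}
and the same formula with $f$ in place of $p$.

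\subsection{Continuation to all orders}

Equation \eqref{amp} is the beginning of a complete expansion in $\omega^j\ln^i\omega$. We show this by a monodromy argument; see Ref.~\cite{Castro} for monodromy in black hole scattering.

The vector $(\varphi,\varphi',\int_{z_0}^z\varphi w_k\,dz)$ solves a linear system whose coefficients are entire in $\omega$ and single-valued in $|z|>M$. At $\omega=0$ the solutions $\sqrt\Delta P_l$ and $\sqrt\Delta Q_l$ are single-valued there, so the monodromy matrix is unipotent. For small $\omega$ it can therefore be written as $e^{2\pi iX(\omega)}$, with $X$ holomorphic and $X(0)$ nilpotent.

Let $Z(\omega)$ be the transfer matrix from $z_0$ to $1/\omega$. It satisfies $Z(\omega e^{-2\pi i})=Z(\omega)e^{2\pi iX}$, so $Z\omega^X$ is single-valued. For $|\omega z|\leq1$, the pair $(\varphi,z\varphi')$ solves a system with bounded coefficients in the variable $\ln z$. Hence $Z\omega^X$ grows at most as a power of $1/|\omega|$, and is meromorphic at zero. Expanding $\omega^{-X(\omega)}$ shows that $Z$ has a complete expansion, with finitely many logarithms at each order.

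On $y\geq1$, the equation written in the variable $y$ is holomorphic in a full disc around $\omega=0$. Up to integer powers of $\omega$, the outer integral and the limits $A_\infty,\hat B_\infty$ are thus linear in the Cauchy data at $y=1$, with holomorphic coefficients. They inherit the expansion, and so does $\mathcal N$, because $A_\infty^2+\hat B_\infty^2\to1$. The remainders contribute $\mathcal N$ times Taylor expansions. This proves the claim.

\subsection{Late-time behaviour}

With a smooth cutoff at large $\omega$, and up to terms smaller than any power of $1/\tau$,
\[
\int_0\omega^ne^{i\omega\tau}d\omega=\Gamma(n+1)\Big(\frac i\tau\Big)^{n+1}\quad(n>-1),\qquad \int_0\frac{\sin\omega\tau}\omega\,d\omega=\frac\pi2 .
\]
Logarithms are obtained by differentiating in $n$. An error $O(\omega^nL^i)$ contributes $O(\tau^{-n-1}\ln^i\tau)$, as one sees by splitting at $\omega=1/\tau$ and integrating the upper part by parts $n+2$ times.

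Among the non-negative integer powers, only the even ones survive against the sine, and only the odd ones against the cosine. This is why the parity of $l$ matters. For even $l\geq2$ define
\begin{equation}\label{even}
a_l=(-1)^{l/2-1}\frac{(l+1)!!\,(l-3)!!}{(2l+1)!!},\qquad d_l=e_l=0 .
\end{equation}
For odd $l$ put $a_1=2/3$, $a_l=0$ if $l\geq3$, and
\begin{equation}\label{odd}
d_l=(-1)^{(l-1)/2}\frac{l!!\,(l-2)!!}{(2l+1)!!},\qquad e_l=(-1)^{(l-1)/2}\frac{(l+1)!!\,(l-1)!!}{(2l+1)!!}\,.
\end{equation}
Inserting eq.~\eqref{amp} into eq.~\eqref{spectral}, and using eq.~\eqref{shift} for $l=0$, we have proved the following.

\begin{theorem}\label{tail}
Let $R$ solve eqs.~\eqref{radial} and \eqref{bc}, with data of locally finite energy satisfying eq.~\eqref{adm}. At fixed $r$, it has a complete asymptotic expansion in $\tau^{-j}\ln^i\tau$, with integer $j$ and finitely many $i$ for each $j$. For $l=0$,
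\[
R=h_0\left[p_0\tau+f_0+p_1+\sigma p_0+\frac{p_2+3Mp_1+4M\sigma p_0}{\tau}\right]+O(\tau^{-2}\ln\tau).
\]
For $l\geq1$, let $T_l[p]=a_lp_0\,\tau^{1-l}+(d_lp_1+2Me_lp_0)\,\tau^{-l}$. Then
\[
R=h_l\left\{T_l[p]+\partial_\tau T_l[f]\right\}+O(\tau^{-l-1}\ln\tau).
\]
If in addition $p_0=p_1=0$, then
\[
R=h_l\Big\{\partial_\tau T_l[f]+\frac{1-l}{1+l}\,a_lp_2\,\tau^{-l-1}\Big\}+O(\tau^{-l-2}\ln\tau).
\]
\end{theorem}

Two known results serve as checks. The numbers $a_l$ and $d_l$ agree with the flat-space amplitude $(\tau^{-1}\partial_\tau)^l[\tau^{l+1}p(\tau)]/(2l+1)!!$ given by Kirchhoff's formula. For compactly supported data, eq.~\eqref{near} alone gives the leading term
\begin{equation}\label{price}
(-1)^{l+1}\frac{4M(2l+2)!}{[(2l+1)!!]^2}\,\frac{h_l(r)}{\tau^{2l+3}}\int_{r_0}^\infty h_l\,p\,\frac{r^4}\Delta\,dr ,
\end{equation}
which is Price's law with its usual coefficient \cite{Ching,Andersson}.

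We now return to the collapse. Since $p_0$ and $p_1$ in eq.~\eqref{pk} are isotropic, the last case of Theorem~\ref{tail} applies to every $l\geq1$. The leading amplitude is proportional to $(f_0)_{lm}$ for even $l$, and to $(d_lf_1+2Me_lf_0)_{lm}$ for odd $l$.

These amplitudes are generically non-zero. Add $\varepsilon\,n(t)Y_{lm}$ to any history, where $n\geq0$ is a smooth bump supported just before $t_c$. By eq.~\eqref{fk}, their derivatives in $\varepsilon$ are the integrals of $nY_{lm}^2$ against
\[
\frac{6\Lambda q^3}{\rho^4}\qquad\text{and}\qquad \Lambda Md_l\left[\frac{12e_l}{d_l}\frac{q^3}{\rho^4}-\frac{8q^3}{\rho^3}+\frac{9q^4}{2\rho^4}-\frac52\right],
\]
respectively. The bracket is positive near $\rho=1$, because $e_l/d_l>1$ and $q\geq1$. Neither derivative vanishes, and the amplitudes are continuous in $\rho$.

Lastly, two emitted waves with the same history agree at $t_c$ for large $r$, by the energy estimate on shells. Their difference is governed by eq.~\eqref{price}. We have reached our main result.

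\begin{theorem}\label{main}
Let $\chi$ be an emitted wave, for any history $\rho$, any $\alpha>2$ and any $\gamma\in[0,\infty]$. At fixed $r$, each multipole has a complete expansion in powers of $\tau=t-t_c$ and $\ln\tau$. With $p_0,p_1,f_0,f_1$ given by eqs.~\eqref{pk} and \eqref{fk}, the monopole is
\begin{align}
\bar\chi&=h_0(r)\left[2\Lambda(1-q^3)\,\tau+\bar f_0+p_1+\sigma p_0+\frac{\mathcal Q}{\tau}\right]+O(\tau^{-2}\ln\tau),\label{mono}\\
\mathcal Q&=\Lambda M^2\left(12q^3-\tfrac32q^4-\tfrac95q^5-\tfrac{87}{10}\right)+8\Lambda M\sigma(1-q^3).\nonumber
\end{align}
The other multipoles are
\begin{align}
\chi_{lm}&=-(l-1)\,a_l\,(f_0)_{lm}\,\frac{h_l(r)}{\tau^l}+O(\tau^{-l-1})&&(l\geq2\text{ even}),\\
\chi_{lm}&=-l\,(d_lf_1+2Me_lf_0)_{lm}\,\frac{h_l(r)}{\tau^{l+1}}+O(\tau^{-l-2}\ln\tau)&&(l\text{ odd}).
\end{align}
For each $(l,m)$ with $l\geq1$, the displayed amplitude is non-zero on an open and dense set of histories. Two emitted waves with the same $\rho$, $\alpha$ and $\gamma$ differ in the multipole $l$ only by $O(\tau^{-2l-3})$.
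\end{theorem}

\subsection{Examples}

First take the spherical law $\rho=2e^{-bt}$ of Ref.~\cite{AMH}. The source has no component with $l\geq1$, so it drives only the monopole. For a Neumann surface, eq.~\eqref{mono} becomes
\begin{equation}
\bar\chi=\Lambda\left[-14\,\tau+\frac{6\ln2-14}{3b}+\frac{11M}2+\frac{57M^2}{10\,\tau}\right]+O(\tau^{-2}\ln\tau).
\end{equation}
The displayed terms depend neither on $\alpha$ nor on the position of the observer. The collapse rate $b$ enters only through the constant.

Next take the frozen radial problem, in which the source is inserted into each multipole. This is eq.~(22) of Ref.~\cite{AMH}. We reverse the sign of its $l(l+1)$ term, as the angular eq.~(23) of that paper requires, and we switch the source off when the mass stops changing. With $M=M_0$, it reads
\[
\partial_t^2R+\mathcal HR=-6b\Lambda\sqrt{\frac\alpha{\alpha-2}}\,\Big(1-\frac{2M_0}r\Big)\qquad(0<t<t_c).
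\]
We solve it with zero initial data outside a reflecting sphere of any radius larger than $2M_0$. By Duhamel's principle, $R$ is a superposition over $0<t<t_c$ of solutions with $f=0$ and $p=1-2M_0/r$. The total weight is $\mathcal S=-6\Lambda\ln2\,\sqrt{\alpha/(\alpha-2)}$. For $r$ outside the sphere, Theorem~\ref{tail} gives
\begin{equation}
R_l\sim\mathcal S\,h_l(r)\times\begin{cases}a_l\,t^{1-l},&l=1\text{ or }l\geq2\text{ even},\\ 2M_0(e_l-d_l)\,t^{-l},&l\geq3\text{ odd}.\end{cases}
\end{equation}
None of these coefficients vanishes, since $|e_l|>|d_l|$ for odd $l$. The tails with odd $l\geq3$ are proportional to the mass and are absent in flat space. For the four multipoles plotted in Ref.~\cite{AMH},
\begin{equation}
R_1\sim\frac{2\mathcal Sh_1}3,\qquad R_2\sim\frac{\mathcal Sh_2}{5\,t},\qquad R_5\sim\frac{226\,M_0\mathcal Sh_5}{3465\,t^5},\qquad R_{10}\sim\frac{\mathcal Sh_{10}}{12597\,t^9}\,.
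\end{equation}

\section{Final discussions}\label{final}

We have obtained the late-time SW signal of a partial collapse on the time-dependent metric, for every multipole and every history in our class. The faster decay at larger $l$ observed in Ref.~\cite{AMH} is now an exact law with explicit amplitudes. That law is algebraic and depends on the parity of $l$. Any ringing in a given multipole eventually falls below every power of $1/t$. The profile $h_l$ does not decrease outwards, so at late times there is no preferred observation point near the surface.

The monopole, which is the only mode driven by a spherical collapse, does not decay when $q>1$. Its growth rate and its $1/t$ tail are fixed by $\Lambda$, the mass ratio and the remnant. Both the growth and the slow tails arise because the metric \eqref{metric} changes at all radii at once. For the same reason $\partial_t\chi$ does not vanish at spatial infinity, and the usual scalar-field energy is infinite. Identifying that energy with the lost mass would therefore require a source that falls off with distance.

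Our estimates concern one multipole at a time and observers at bounded radius. We claim no uniformity in $l$ and no expansion at null infinity. As in Refs.~\cite{HMB,AMH}, the collapse metric is prescribed rather than derived from a matter model. A natural next step is a collapse whose influence spreads causally from the object.

\begin{thebibliography}{99}
\bibitem{York} J. W. York, Phys. Rev. Lett. \textbf{28}, 1082 (1972).
\bibitem{GH} G. W. Gibbons and S. W. Hawking, Phys. Rev. D \textbf{15}, 2752 (1977).
\bibitem{RB} L. S. Ridao and M. Bellini, Phys. Lett. B \textbf{751}, 565 (2015); Astrophys. Space Sci. \textbf{357}, 94 (2015).
\bibitem{HMB} J. Mendoza Hern\'andez, J. I. Musmarra and M. Bellini, Phys. Dark Univ. \textbf{27}, 100424 (2020), arXiv:1910.07297.
\bibitem{AMH} E. A. Avila-Vargas, C. Moreno and R. Hern\'andez-Jim\'enez, \emph{Emission of spacetime waves from the partial collapse of a compact object}, arXiv:2303.03513.
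\bibitem{Price} R. H. Price, Phys. Rev. D \textbf{5}, 2419 (1972).
\bibitem{Leaver} E. W. Leaver, Phys. Rev. D \textbf{34}, 384 (1986).
\bibitem{Ching} E. S. C. Ching, P. T. Leung, W. M. Suen and K. Young, Phys. Rev. D \textbf{52}, 2118 (1995).
\bibitem{Hintz} P. Hintz, \emph{A sharp version of Price's law for wave decay on asymptotically flat spacetimes}, arXiv:2004.01664.
\bibitem{AAG} Y. Angelopoulos, S. Aretakis and D. Gajic, \emph{Price's law and precise late-time asymptotics for subextremal Reissner-Nordstr\"om black holes}, arXiv:2102.11888.
\bibitem{LO} J. Luk and S.-J. Oh, \emph{Late time tail of waves on dynamic asymptotically flat spacetimes of odd space dimensions}, arXiv:2404.02220.
\bibitem{GK} D. Gajic and L. M. A. Kehrberger, \emph{On the relation between asymptotic charges, the failure of peeling and late-time tails}, arXiv:2202.04093.
\bibitem{Rost} A. Rostworowski, \emph{Nonlinear gravitational tails}, arXiv:2612.00198.
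\bibitem{Aretakis} S. Aretakis, \emph{Late-time asymptotics for scalar perturbations from hypersurfaces with a static end}, arXiv:2611.37146.
\bibitem{Jacobson} T. Jacobson, Phys. Rev. Lett. \textbf{83}, 2699 (1999).
\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{Eigenfunction Expansions Associated with Second-Order Differential Equations}, Part I, 2nd ed. (Oxford, 1962), Ch.~V.
\bibitem{Andersson} N. Andersson, Phys. Rev. D \textbf{55}, 468 (1997).
\bibitem{MST} S. Mano, H. Suzuki and E. Takasugi, Prog. Theor. Phys. \textbf{95}, 1079 (1996).
\bibitem{DSS} R. Donninger, W. Schlag and A. Soffer, Adv. Math. \textbf{226}, 484 (2011).
\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions} (National Bureau of Standards, 1964), Secs.~14.1, 14.2 and 14.5.
\bibitem{Castro} A. Castro, J. M. Lapan, A. Maloney and M. J. Rodriguez, Class. Quantum Grav. \textbf{30}, 165005 (2013).
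\end{thebibliography}

\end{document}
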